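\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\opv}{{\rm opt}}
\newcommand{\ipv}{{\rm ip}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\load}{load}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\title{Scheduling with Non-Renewable Resources:\\ Approximation Schemes for Arbitrary Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total weighted completion time of jobs that consume non-renewable resources, which are delivered at known times. B\'erczi, Kir\'aly and Omlor gave a PTAS for one machine, one resource and zero processing times.

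We remove all three restrictions. For every fixed number $d$ of resources, we give a PTAS for arbitrary processing times and release dates, on any number of identical or uniformly related machines, or on a fixed number of unrelated machines. For $d=1$ we obtain an EPTAS, while for $d=2$ no EPTAS exists unless ${\rm FPT}={\rm W}[1]$. When $d$ is part of the input, we give a $(\ln d+\mathcal{O}(\sqrt{\ln d}))$-approximation on unrelated machines. Its leading term is optimal unless ${\rm P}={\rm NP}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A job often needs material or money in addition to machine time. Such a resource is called non-renewable: the job uses it up when it starts, and the stock grows again only through later deliveries. A good schedule has to weigh the importance of each job against its length and its consumption, and these three quantities may be completely unrelated.

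In the three-field notation~\cite{graham}, we write $rm=d$ for the presence of $d$ such resources~\cite{grigoriev}, and $q$ for the number of resource arrival times. Job $j$ has processing time $p_j$, weight $w_j$, requirement $a_j$, and possibly a release date $r_j$. The basic problem is $1|rm=1|\sum w_jC_j$. Our approximation schemes work in the more general environment $R_\kappa Q$ studied by Jansen and Maack~\cite{jm}, where the machines have $\kappa$ types and machines of the same type differ only in speed. The case $\kappa=1$ covers a single machine, identical machines ($P$) and uniformly related machines ($Q$). The case $\kappa=m$ covers $m$ unrelated machines ($Rm$).

\paragraph{Previous work}
The model goes back to Carlier~\cite{carlier} and S{\l}owi\'nski~\cite{slowinski}, and Carlier proved that $1|rm=1|\sum w_jC_j$ is strongly NP-hard. Several approximation schemes are known when $q$ is bounded. Kis~\cite{kis} found an FPTAS for $q=2$. For constant $q$, Gy\"orgyi and Kis gave a PTAS when $p_j=w_j$~\cite{gk19} and an FPTAS when all requirements are equal~\cite{gk22}.

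For arbitrary $q$, the main result of B\'erczi, Kir\'aly and Omlor~\cite{bko} is a PTAS for $1|rm=1,p_j=0|\sum w_jC_j$. If the requirements are read as processing times, this case becomes $1||\sum w_jf(C_j)$, where $f(x)$ is the time by which $x$ units have arrived. It is therefore also covered by the EPTAS of Megow and Verschae~\cite{mv} for a machine of varying speed. This reformulation is not available when the jobs take time, and we know of no earlier approximation scheme for arbitrary processing times and arbitrary $q$. The case $a_j=w_j=1$ is strongly NP-hard and has a $3/2$-approximation~\cite{bko}. The case $a_j=w_j=p_j$ has a $2$-approximation~\cite{gk19}, and Hashimoto and Mizuno~\cite{hm} gave a $3$-approximation for $a_j=w_j$.

Without resources, Afrati et al.~\cite{afrati} gave PTASs for $P|r_j|\sum w_jC_j$ and $Rm|r_j|\sum w_jC_j$. For $Q|r_j|\sum w_jC_j$, Chekuri and Khanna~\cite{ck} gave a PTAS and Epstein and Levin~\cite{el} an EPTAS. On arbitrarily many unrelated machines ($R$), the problem is APX-hard~\cite{hsw}.

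\paragraph{Our results}
Let $L$ be the input length. Our main result is that each of the above environments with a PTAS still has one after a fixed number of resources is added. The number of arrival times is unrestricted, and the resource constraints are met exactly.

\begin{restatable}{theorem}{thmptas}
\label{thm:ptas}
For all fixed $d$ and $\kappa$, the problem $R_\kappa Q|rm=d,r_j|\sum w_jC_j$ has a PTAS. Its running time is $L^{\poly(d,\kappa,1/\eps)}$.
\end{restatable}

For one resource, the exponent of $L$ can be made an absolute constant.

\begin{restatable}{theorem}{thmeptas}
\label{thm:eptas}
A $(1+\eps)$-approximate schedule for $R_\kappa Q|rm=1,r_j|\sum w_jC_j$ can be found in time $2^{\poly(\kappa,1/\eps)}L^{\mathcal{O}(1)}$. In particular, $1|rm=1|\sum w_jC_j$ has an EPTAS.
\end{restatable}

Strong NP-hardness excludes an FPTAS unless ${\rm P}={\rm NP}$. Next we let the number of resources grow and allow any number of unrelated machines.

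\begin{restatable}{theorem}{thmlog}
\label{thm:log}
The problem $R|rm=d,r_j|\sum w_jC_j$, where $d\geq 2$ is part of the input, has a deterministic polynomial-time $(\ln d+\mathcal{O}(\sqrt{\ln d}))$-approximation.
\end{restatable}

Two short reductions from known hard problems show that Theorem~\ref{thm:eptas} does not extend to two resources, and that the leading term in Theorem~\ref{thm:log} is optimal.

\begin{restatable}{theorem}{thmhard}
\label{thm:hard}
Consider $1|rm=d,p_j=0,q=2|\sum C_j$. For $d=2$, it has no EPTAS unless ${\rm FPT}={\rm W}[1]$. If $d$ is part of the input, then for every fixed $\gamma>0$ it is NP-hard to approximate within $(1-\gamma)\ln d$.
\end{restatable}

\paragraph{Organization}
Section~\ref{sec:prelim} defines the model and collects some tools. Section~\ref{sec:schemes} contains the two approximation schemes. The logarithmic approximation is in Section~\ref{sec:log}, and the lower bounds are in Section~\ref{sec:hard}.

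\section{Preliminaries}
\label{sec:prelim}

All input numbers are non-negative rationals. There are $m$ machines, listed explicitly, and a set $J$ of $n$ jobs. Job $j$ has weight $w_j$, release date $r_j$, requirement vector $a_j\in\mathbb{Q}^d$, and processing time $p_{ij}$ on machine $i$. In $R_\kappa Q$, machine $i$ has a \textbf{type} $\tau(i)\in[\kappa]$ and a \textbf{speed} $s_i>0$, job $j$ has a \textbf{size} $\bar p_{\tau j}$ for each type $\tau$, and $p_{ij}=\bar p_{\tau(i)j}/s_i$. For $X\subseteq J$, we write $a(X)$ and $w(X)$ for the sums over $X$.

The resource vectors $b_1,\dots,b_q\in\mathbb{Q}^d$ arrive at times $t_1<\dots<t_q$. Put $B(t)=\sum_{l:\,t_l\leq t}b_l$. Vectors are compared coordinatewise. We assume $a(J)\leq B(t_q)$, as otherwise the instance is infeasible. A vector $\rho\in\mathbb{R}^J$ is \textbf{safe} if
\[
\rho_j\geq r_j\ \text{ for all } j\in J
\qquad\text{and}\qquad
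a(\{j:\rho_j\leq t\})\leq B(t)\ \text{ for all } t\geq 0.
\]
A \textbf{schedule} gives each job a machine $i$, a starting time $S_j\geq0$ and the completion time $C_j=S_j+p_{ij}$. Of any two jobs on the same machine, one must be completed by the time the other starts. The schedule is \textbf{feasible} if the vector $S$ is safe, and its \textbf{cost} is $\sum w_jC_j$. We repeatedly use the fact that \emph{a safe vector stays safe when its coordinates are increased}.

The minimum cost is denoted by $\opv$, and $S^*_j,C^*_j$ refer to a fixed optimal schedule. We assume that $1/\eps$ is an integer and at least $10$.

\begin{claim}\label{cl:norm}
At the loss of a factor $1+\eps$, we may assume that $w_j>0$ and $p_{ij}\geq 1/\eps$ for all $i$ and $j$.
\end{claim}
\begin{proof}
Jobs of weight $0$ can be removed and appended at the very end. If $a(J)\leq B(0)$ and every job has release date $0$ and processing time $0$ on some machine, then a schedule of cost $0$ is immediate. Otherwise $\opv\geq\omega$, where $\omega$ is the smallest weight times the smallest positive number among the $p_{ij}$, $r_j$ and $t_l$.

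Increase every processing time by a positive amount of at most $\eta=\eps\omega/(n\,w(J))$. In $R_\kappa Q$, do this by adding $\eta\min_is_i$ to all sizes. Delaying the $l$th job of each machine by $(l-1)\eta$ shows that the optimum grows by at most $\eps\omega$. Finally, rescale time.
\end{proof}

With positive weights, an optimal schedule completes all jobs by time
\[
H=\max\{t_q,\max_jr_j\}+\sum_j\max_ip_{ij}.
\]

In \textbf{list scheduling}, each job has a prescribed machine and a lower bound $\rho_j\geq0$ on its starting time. Each machine runs its jobs in a prescribed order $\preceq$, as early as possible. For every job $j$, there is then a job $j'\preceq j$ on the same machine $i$ such that
\begin{equation}\label{eq:list}
C_j=\rho_{j'}+\sum_{l:\ j'\preceq l\preceq j}p_{il}.
\end{equation}
The next claim inserts a sparse set of jobs into a schedule. It does not involve the resources.

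\begin{claim}\label{cl:merge}
Let a schedule of $J'$ be given, with starting times $\rho_j$ and completion times $D_j$. Let each job of a set $J''$, disjoint from $J'$, have a machine and two numbers with $0\leq\rho_j\leq\eps D_j$. Suppose that on each machine and for each $t$, the jobs of $J''$ with $D_j\leq t$ have total processing time at most $\eps t$. Then we can efficiently find a schedule of $J'\cup J''$, keeping each job on its machine, in which $S_j\geq\rho_j$ and $C_j\leq(1+2\eps)D_j$ for all jobs.
\end{claim}
\begin{proof}
Use list scheduling in non-decreasing order of $D_j$. The jobs of $J''$ contribute at most $\eps D_j$ to the sum in \eqref{eq:list}. If $j'\in J'$, then the jobs of $J'$ contribute at most $D_j-\rho_{j'}$. If $j'\in J''$, then they contribute at most $D_j$, and $\rho_{j'}\leq\eps D_j$.
\end{proof}

We also need the following rounding theorem.

\begin{theorem}[Lenstra, Shmoys and Tardos~\cite{lst}]\label{thm:lst}
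Suppose that $z\geq0$ satisfies $\sum_iz_{ij}=1$ for every job and $\sum_jp_{ij}z_{ij}\leq P$ for every machine, and that $p_{ij}\leq P'$ whenever $z_{ij}>0$. Then the jobs can be assigned to machines in polynomial time so that each machine gets total processing time at most $P+P'$.
\end{theorem}

\section{The problem \texorpdfstring{$R_\kappa Q|rm=d,r_j|\sum w_jC_j$}{RQ|rm=d,rj|sum wjCj}}
\label{sec:schemes}

We cut time into geometrically growing windows and write one integer program for each. Every program involves \emph{all} jobs. It may treat a job as already done, run it inside the window, or postpone it for a penalty. The programs are solved independently, so their solutions may contradict each other. We let each job follow the \emph{last} window that does not treat it as already done. The jobs started by any time are then among those counted by a single program, so the resource constraints hold exactly.

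Several ingredients are borrowed. The geometric grid and the stretching of time follow Afrati et al.~\cite{afrati}. Long windows with a well-chosen offset, in which the earlier work is cheap to repeat, were used by Sitters~\cite{sitters} for minimum latency problems, and the PTAS of~\cite{bko} also averages over offsets. Guessing the expensive items and rounding a vertex is the method of Frieze and Clarke~\cite{fc} for multidimensional knapsack. Dropping sparse rows is due to Beck and Fiala~\cite{bf}. Moving the rounding errors of slow machines to a fast one appears in~\cite{jansen,el}.

It suffices to prove a ratio of $1+\mathcal{O}(\eps)$ with an absolute implied constant. We use the parameters
\[
\Lambda=12\eps^{-2},\qquad k=2\Lambda\eps^{-2},\qquad K=(1+\eps)^k,\qquad h=k\eps^{-2}+k+1 .
\]
Note that $K\geq k\eps\geq1/\eps$.

\subsection{Slow machines}

After applying Claim~\ref{cl:norm}, round sizes and weights up, and speeds down, to integer powers of $1+\eps$. Multiplying all starting times by $(1+\eps)^2$ shows that we lose a factor of at most $(1+\eps)^3$.

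Let $M=\eps^{-2}+1$. A type $\tau$ is \textbf{rich} if it has at least $M$ machines, and then $\hat s_\tau$ denotes the speed of its $M$th fastest machine. A set of machines is \textbf{negligible} if all its members have rich types and, for each rich $\tau$, its members of type $\tau$ have total speed at most $\eps\hat s_\tau$.

\begin{claim}\label{cl:negl}
A feasible schedule can be efficiently transformed into a feasible schedule that avoids a given negligible set and costs at most $1+4\eps$ times as much.
\end{claim}
\begin{proof}
Treat each rich type $\tau$ separately. None of its $M$ fastest machines is in the negligible set. Let $i_1$ be the fastest, and let $i_2$ be the one among the other $\eps^{-2}$ whose jobs have the least total cost.

Move the jobs of $i_2$ to $i_1$ by Claim~\ref{cl:merge}, with $\rho_j=S_j$ and $D_j=C_j/\eps$. The claim applies because $i_1$ is at least as fast as $i_2$. The moved jobs now cost at most $(1+2\eps)\eps$ times the original cost on type $\tau$. The old jobs of $i_1$ lose a factor of at most $1+2\eps$.

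Machine $i_2$ is now empty. Use it to list schedule the jobs of the negligible machines of type $\tau$, in order of $C_j$ and with lower bounds $S_j$. The jobs up to $j$ have total size at most $\eps\hat s_\tau C_j$. By \eqref{eq:list}, job $j$ is completed by time $(1+\eps)C_j$. No job starts earlier than before, so feasibility is preserved.
\end{proof}

By Claim~\ref{cl:negl}, we may delete all machines of a rich type $\tau$ with speed below $\eps\hat s_\tau/m$. From now on, $\opv$, $S^*$, $C^*$ and $H$ refer to the resulting instance. Machines of equal type and speed form a \textbf{class}. Class $g$ has $m_g$ machines, on which job $j$ takes time $p_{gj}$. The number of classes is
\[
G=\mathcal{O}\big(\kappa(M+\eps^{-1}\log(m/\eps))\big).
\]

A class is \textbf{slow} if its type $\tau$ is rich and its speed is at most $\eps^2\hat s_\tau/(8h)$. All other classes are \textbf{fast}. The number $G_0$ of fast classes is at most $\kappa(M+1+\log_{1+\eps}(8h/\eps^2))$.

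We temporarily add $4h$ \textbf{auxiliary machines} to each slow class. Thus class $g$ has $m^+_g$ machines, where $m^+_g=m_g+4h$ if $g$ is slow and $m_g^+=m_g$ otherwise. The auxiliary machines of type $\tau$ have total speed at most
\[
4h\cdot\frac{1+\eps}{\eps}\cdot\frac{\eps^2\hat s_\tau}{8h}\leq\eps\hat s_\tau .
\]
They form a negligible set, so Claim~\ref{cl:negl} will remove them at the end.

\subsection{Slots}

For $u\in\mathbb{Z}$, let $\theta_u=(1+\eps)^u$. The interval $I_u=[\theta_u,\theta_{u+1})$ is a \textbf{cell}, and its length is $|I_u|=\eps\theta_u$. Each cell is divided into $\eps^{-2}$ equal half-open \textbf{subcells}, whose endpoints are the \textbf{grid points}. The subcell containing a point $t$ has length at most $\eps^3t$.

A \textbf{slot} for job $j$ consists of a class $g$, an interval $[x,y)$ between two grid points with $x\geq r_j$, and one of the following two modes. A slot puts a \textbf{load} on some cells and subcells. All loads not specified are $0$.
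\begin{description}
\item[Exclusive slot.] We require $p_{gj}\leq y-x$. The load is $1$ on every cell and subcell contained in $[x,y)$. On any other cell $I$, it is $|[x,y)\cap I|/((1+2\eps)|I|)$.
\item[Shared slot.] We require that $[x,y)$ is a cell $I$ and that $p_{gj}\leq\eps|I|$. The load on $I$ is $\max\{p_{gj},\eps|I|/n\}/((1+2\eps)|I|)$.
\end{description}
The maximum makes all very short jobs look alike, which is used in Section~\ref{sec:eptas}. The next two claims translate between schedules and slots.

\begin{claim}\label{cl:toslots}
Each job $j$ can be given a slot $[x_j,y_j)$, in the class of its machine in the optimal schedule, such that
\[
x_j\geq S^*_j+\eps C^*_j,\qquad y_j\leq(1+6\eps)C^*_j,
\]
and the slots of each class $g$ put total load at most $m_g$ on every cell and subcell.
\end{claim}
\begin{proof}
Fix a machine of the optimal schedule, and write $p_j$ for the processing times on it. For each of its jobs, define
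\[
\sigma_j=(1+3\eps)(S^*_j+\eps C^*_j),\qquad O_j=[\sigma_j,\ \sigma_j+(1+3\eps)p_j).
\]
With $\beta=(1+3\eps)(1+\eps)$ we have $O_j\subseteq[\beta S^*_j,\beta C^*_j)$, so these intervals are disjoint. Let $I_u$ be the cell containing $\sigma_j$. If $p_j\leq\eps|I_u|$, give $j$ the shared slot $I_u$.

Otherwise $p_j>\eps^2\theta_u$. Let $x_j$ be the first grid point at or after $\sigma_j$, and $y_j$ the first one at or after $x_j+p_j$. Then
\[
x_j-\sigma_j\leq\eps^3\theta_u\leq\eps p_j,\qquad
y_j-x_j-p_j\leq\eps^3(\theta_{u+1}+p_j)\leq2\eps p_j .
\]
Hence $[x_j,y_j)\subseteq O_j$, and we give $j$ this exclusive slot. In both cases $x_j\geq\sigma_j/(1+\eps)$ and $y_j\leq(1+\eps)\beta C^*_j$. This gives the two stated bounds, and in particular $x_j\geq r_j$.

It remains to see that this machine contributes load at most $1$ everywhere. For subcells this follows from disjointness. The same holds for a cell contained in an exclusive slot. Let $I$ be any other cell. Consider the parts of the exclusive slots inside $I$, together with the intervals $[\sigma_j,\sigma_j+p_j)$ of the jobs sharing $I$. They are disjoint and lie in an interval of length $(1+\eps)|I|$. The maximum in the definition of the load adds at most $\eps|I|$ in total. So the load on $I$ is at most $1$.
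\end{proof}

\begin{claim}\label{cl:fromslots}
Suppose that each job $j$ of a set $J'$ has a slot $[x_j,y_j)$, and that the slots of each class $g$ put total load at most $m^+_g$ on every cell and subcell. Then we can efficiently find a schedule of $J'$, using the auxiliary machines, with $S_j\geq x_j$ and $C_j\leq(1+5\eps)y_j$.
\end{claim}
\begin{proof}
Fix a class $g$. Every point lies in at most $m^+_g$ of its exclusive slots. Taking them in order of their left endpoints, we can distribute them among the machines so that those on one machine are disjoint.

Next, take the shared slots one by one. Put a slot with interval $I$ on a machine whose current load on $I$ is less than $1$. Such a machine exists, since the new slot has positive load and the total is at most $m_g^+$. Afterwards, every machine and every cell $I$ satisfy the following.
\begin{enumerate}
\item[(a)] The length of the exclusive slots inside $I$, plus the processing time of the jobs sharing $I$, is at most $(1+3\eps)|I|$.
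\item[(b)] If some job shares $I$, then no exclusive slot contains $I$.
\end{enumerate}

Use list scheduling in order of $x_j$, with lower bounds $x_j$. Fix a job $j$, and let $\theta_v<y_j\leq\theta_{v+1}$. We first check that $y_l\leq\theta_{v+1}$ for every job $l$ before $j$ on its machine. If $l$ is shared, this follows from $x_l\leq x_j<\theta_{v+1}$. If both jobs are exclusive, then $y_l\leq x_j$. If $l$ is exclusive and $j$ is shared, then $x_l\leq x_j=\theta_v$, and (b) applies.

Take $j'$ as in \eqref{eq:list}, and let $x_{j'}\in I_u$. All jobs in the sum have their slots inside $[\theta_u,\theta_{v+1})$. By (a),
\[
C_j\leq(1+\eps)\theta_u+(1+3\eps)(\theta_{v+1}-\theta_u)\leq(1+3\eps)\theta_{v+1}\leq(1+5\eps)y_j.\qedhere
\]
\end{proof}

\subsection{An integer program for each window}

Fix an \textbf{offset} $\ell\in\{0,\dots,k-1\}$ and put $T_\nu=\theta_{\nu k-\ell}$. The \textbf{windows} are the intervals $[T_\nu,T_{\nu+1})$ for $\nu=0,\dots,\bar\nu$, where $\bar\nu\geq0$ is the smallest index with $T_{\bar\nu+1}\geq2H$. The slots of Claim~\ref{cl:toslots} lie in $[1,2H)$, hence in the union of the windows.

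Consider window $\nu$ and write $T=T_\nu$, so that the window is $[T,KT)$. Job $j$ has the following \textbf{options} $o$, each with a nominal starting time $\st(o)$ and a cost $\cost_j(o)$.
\begin{description}
\item[Early options.] If $\nu>0$ and $r_j\leq T$, there is one for each class $g$ with $p_{gj}\leq T/\eps$. It has $\st(o)=T$ and cost $0$. It puts load $\eps\max\{p_{gj},T/n\}/(2T)$ on the interval $[0,T)$ and no load on any cell or subcell.
\item[Slots.] Every slot $[x,y)\subseteq[T,KT)$ for $j$ is an option, with $\st(o)=x$ and cost $w_jy$.
\item[Postponement.] If $\nu<\bar\nu$, there is an option with $\st(o)=KT$ and cost $w_j\Lambda KT$. It has no class and no load.
\end{description}
The program ${\rm IP}_\nu$ minimizes $\sum_{j,o}\cost_j(o)z_{jo}$ over $z_{jo}\in\{0,1\}$, subject to
\begin{align}
\sum_oz_{jo}&=1&&\text{for every job }j,\label{eq:job}\\
\sum_j\ \sum_{o:\,\st(o)\leq t}a_jz_{jo}&\leq B(t)&&\text{for every grid point }t\in[T,KT),\label{eq:res}\\
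\sum_j\ \sum_{o\text{ of class }g}\load_j(o,E)\,z_{jo}&\leq m_g&&\text{for every class $g$ and every $E$}.\label{eq:mach}
\end{align}
Here $E$ ranges over the cells and subcells of the window and the interval $[0,T)$, and $\load_j(o,E)$ is the load that option $o$ of job $j$ puts on $E$. Each class has $h$ rows in \eqref{eq:mach}, with coefficients in $[0,1]$. There are at most $dh$ scalar rows in \eqref{eq:res}. Let $\ipv_\nu$ be the optimum value of ${\rm IP}_\nu$.

\begin{claim}\label{cl:offset}
All programs ${\rm IP}_\nu$ are feasible, and $\sum_\nu\ipv_\nu\leq(1+\eps)(1+6\eps)\opv$ for some offset $\ell$.
\end{claim}
\begin{proof}
Take the slots $[x_j,y_j)$ of Claim~\ref{cl:toslots}. In window $[T,KT)$, job $j$ chooses the early option of the class of its slot if $x_j<T$. It chooses its slot if this lies inside the window, and otherwise it is postponed. No early option is chosen in the first window, and no job is postponed in the last.

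If $x_j<T$, then $r_j<T$ and $C^*_j<T/\eps$, so the early option exists. Moreover, the jobs with $x_j<T$ on one machine of the optimal schedule put load at most $\eps(T/\eps+T)/(2T)\leq1$ on $[0,T)$. Together with Claim~\ref{cl:toslots}, this proves \eqref{eq:mach}. A job counted in row $t$ of \eqref{eq:res} has $S^*_j\leq x_j\leq t$, so \eqref{eq:res} holds too.

Job $j$ uses its slot in at most one window, and it is postponed in window $\nu$ only if $T_{\nu+1}<y_j$. Its total cost is therefore at most
\[
w_j\Big(y_j+\Lambda\sum_{\nu:\ T_{\nu+1}<y_j}T_{\nu+1}\Big).
\]
Each $\theta_u$ is a window boundary for at most one offset, and $\sum_{u:\,\theta_u<y_j}\theta_u\leq2y_j/\eps$. The average of the above expression over the $k$ offsets is thus at most $w_jy_j(1+2\Lambda/(k\eps))=(1+\eps)w_jy_j$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{PTAS for constant \texorpdfstring{$d$}{d}}

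We need three more integer parameters, each bounded by $\poly(d,\kappa,1/\eps)$:
\[
c=(G_0+d)h,\qquad\mu=12c/\eps,\qquad N=4c\mu/\eps .
\]
Let $z\geq0$ satisfy \eqref{eq:job}. Job $j$ \textbf{uses} option $o$ if $z_{jo}>0$, and it is \textbf{split} if it uses more than one option. We call $z$ a \textbf{near-solution} if it satisfies \eqref{eq:res}, satisfies \eqref{eq:mach} with $m^+_g$ in place of $m_g$, and has at most $2c$ split jobs. The \textbf{charge} of an unsplit job is the cost of its option. The charge of a split job is $\mu$ times the largest cost of an option that it uses.

A \textbf{guess} consists of a number $Z$, a set $A$ of at most $N$ jobs, and one option for each job of $A$. The number $Z$ is either $0$ or a power of $2$ between $T\min_jw_j$ and $2\Lambda KTw(J)$. A guess is \textbf{correct} if $\ipv_\nu\leq Z\leq2\,\ipv_\nu$ and, in some optimal solution of ${\rm IP}_\nu$, the jobs of cost more than $Z/N$ are exactly those of $A$ and have the guessed options. A correct guess always exists.

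\begin{algorithm}[h!]
\caption{Finding a near-solution of ${\rm IP}_\nu$.}\label{alg:window}
\begin{algorithmic}[1]
\Statex \textbf{Input:} The program ${\rm IP}_\nu$ and a list of guesses.
\Statex \textbf{Output:} A near-solution.
\ForAll{guesses in the list}
  \State Take the LP relaxation of ${\rm IP}_\nu$ and fix the guessed options of the jobs in $A$.
  \State For the jobs outside $A$, remove all options of cost more than $Z/N$.
  \If{the LP is feasible}
    \Repeat
      \State Compute an optimal vertex $z$, and freeze every integral variable at its value.
      \State If some row \eqref{eq:mach} of a slow class has at most $4h$ unfrozen variables, delete it.
    \Until{no row was deleted in this round}
    \State Record $z$.
  \EndIf
\EndFor
\State \textbf{return} a recorded vector of minimum total charge.
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:round}
If the list contains a correct guess, then Algorithm~\ref{alg:window} returns a near-solution of total charge at most $(1+\eps)\ipv_\nu$.
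\end{claim}
\begin{proof}
Let $z$ be a recorded vector. A deleted row was satisfied when it was deleted. Afterwards, at most $4h$ of its variables changed, each by at most $1$. Hence the row holds with right-hand side $m_g+4h=m^+_g$.

Let $F$ be the number of fractional variables of $z$. As $z$ is a vertex, $F$ is at most the number of remaining rows that contain a fractional variable. At most $F/2$ of these are rows \eqref{eq:job}, because a split job has at least two fractional variables. At most $F/4$ belong to slow classes, because each such row has more than $4h$ fractional variables, while a variable occurs in at most $h$ rows \eqref{eq:mach}. There are at most $c$ other rows. Thus $F\leq3F/4+c$, and at most $F/2\leq2c$ jobs are split. So $z$ is a near-solution.

For a correct guess, the first LP is feasible and has value at most $\ipv_\nu$. The value never increases, since each vertex is feasible for the next LP. The split jobs are outside $A$, so the total charge is at most
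\[
\ipv_\nu+2c\mu Z/N=\ipv_\nu+\eps Z/2\leq(1+\eps)\ipv_\nu.\qedhere
\]
\end{proof}

We can now combine the windows.

\thmptas*
\begin{proof}
We run the following construction for each offset and return the cheapest schedule. For each window $\nu$, let $z^\nu$ be the output of Algorithm~\ref{alg:window} on the list of all guesses.

Call a job \textbf{early in window $\nu$} if it uses only early options in $z^\nu$. The \textbf{home window} $\nu(j)$ of $j$ is the last window in which $j$ is not early. It exists because window $0$ has no early options. Define
\[
\rho_j=\max\{\st(o):\ j\text{ uses $o$ in }z^{\nu(j)}\}.
\]

\begin{claim}\label{cl:safe}
The vector $\rho$ is safe.
\end{claim}
\begin{proof}
If $j$ uses a slot in its home window, then $\rho_j\geq r_j$. Otherwise it uses postponement there and is early in the next window, so $\rho_j=T_{\nu(j)+1}\geq r_j$.

Since $B$ is non-decreasing, it is enough to check the resource condition when $t$ is a coordinate of $\rho$. Such a $t$ is a grid point of some window $\nu$. Let $\rho_j\leq t$. Then $\nu(j)\leq\nu$, because $\rho_j\geq T_{\nu(j)}$. If $\nu(j)=\nu$, then every option that $j$ uses in $z^\nu$ has $\st(o)\leq\rho_j\leq t$. If $\nu(j)<\nu$, then $j$ is early in window $\nu$, and every such option has $\st(o)=T_\nu\leq t$. In both cases $j$ contributes its full requirement $a_j$ to row $t$ of \eqref{eq:res} for $z^\nu$. Hence $a(\{j:\rho_j\leq t\})\leq B(t)$.
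\end{proof}

It remains to build a cheap schedule with $S\geq\rho$. We divide the jobs into three groups according to their options in their home windows. Let $\chi_j$ be the charge of $j$ in its home window.

\medskip\noindent\textbf{Unsplit jobs that use a slot.}
Call this set $J'$. A job of $J'$ with slot $[x_j,y_j)$ has $\rho_j=x_j$ and $\chi_j=w_jy_j$. Each cell and subcell receives load from one window only, so Claim~\ref{cl:fromslots} applies. It gives a schedule of $J'$ with $S_j\geq\rho_j$ and $w_jC_j\leq(1+5\eps)\chi_j$.

\medskip\noindent\textbf{Jobs that use postponement.}
Those with home window $\nu-1$ are early in window $\nu$. Spread the value in $z^\nu$ of each of their early options evenly over the $m^+_g$ machines of its class. By the rows \eqref{eq:mach} for $[0,T_\nu)$, Theorem~\ref{thm:lst} applies with $P=2T_\nu/\eps$ and $P'=T_\nu/\eps$. It assigns these jobs so that each machine gets processing time at most $3T_\nu/\eps$.

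Put $D_j=\Lambda T_\nu$. Then $\rho_j=T_\nu\leq\eps D_j$ and $w_jD_j\leq\chi_j$. Since $K\geq2$, on any machine the jobs of this group with $D_j\leq t$ have total processing time at most
\[
\sum_{\nu:\ \Lambda T_\nu\leq t}\frac{3T_\nu}{\eps}\leq\frac{6t}{\eps\Lambda}=\frac{\eps t}{2}.
\]

\medskip\noindent\textbf{The remaining jobs.}
Such a job is split, uses at least one slot, and does not use postponement. Among the slots it uses, take one with the largest right endpoint $y_j$. Put the job on any machine of the class of this slot, and set $D_j=\mu y_j$. Its processing time is at most $y_j$. Also, $\rho_j\leq y_j\leq\eps D_j$ and $w_jD_j=\chi_j$.

Each window is the home of at most $2c$ of these jobs. Fix $t$, consider the jobs of this group with $D_j\leq t$, and let $\nu$ be the last of their home windows. Then $T_\nu\leq t/\mu$, and their total processing time is at most
\[
2c\Big(\frac t\mu+T_\nu+T_{\nu-1}+\dots+T_1\Big)\leq\frac{6ct}{\mu}=\frac{\eps t}{2}.
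\]

\medskip
The last two groups together form a set $J''$ that satisfies the conditions of Claim~\ref{cl:merge}. Inserting it into the schedule of $J'$ gives a schedule of all jobs with
\[
S_j\geq\rho_j\qquad\text{and}\qquad w_jC_j\leq(1+2\eps)(1+5\eps)\chi_j.
\]
This schedule is feasible by Claim~\ref{cl:safe}. Charges are non-negative, so Claim~\ref{cl:round} gives $\sum_j\chi_j\leq(1+\eps)\sum_\nu\ipv_\nu$. For the offset of Claim~\ref{cl:offset}, the cost is therefore $(1+\mathcal{O}(\eps))\opv$. Finally, we remove the auxiliary machines by Claim~\ref{cl:negl}.

The numbers of offsets, windows, options and values of $Z$ are $\poly(L,1/\eps)$, and so are all encoding lengths. Each guess takes at most $Gh+1$ LP computations. There are $\poly(L,1/\eps)^{N+1}$ guesses, which gives the stated running time.
\end{proof}

\subsection{EPTAS for \texorpdfstring{$d=1$}{d=1}}
\label{sec:eptas}

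Only the number of guesses has to be reduced. With one resource, jobs that are otherwise alike are totally ordered by their requirements. This leaves few candidates for the set $A$.

\thmeptas*
\begin{proof}
Fix a window $[T,KT)$. For each value of $Z$ we build a short list of guesses, which contains a correct guess if $\ipv_\nu\leq Z\leq2\,\ipv_\nu$. The proof of Theorem~\ref{thm:ptas} then applies with the union of these lists. For $Z=0$ we take $A=\emptyset$, so let $Z>0$.

Every option of $j$ that is not early has cost between $w_jT$ and $w_j\Lambda KT$. Hence, in a solution of value at most $Z$, every job of cost more than $Z/N$ belongs to
\[
J_Z=\Big\{j:\ \frac{Z}{N\Lambda KT}<w_j\leq\frac ZT\Big\}.
\]
Moreover, fewer than $N'=\lceil N\Lambda K\rceil$ jobs of $J_Z$ are non-early in such a solution.

Call two jobs of $J_Z$ \textbf{twins} if they have the same weight and the same options, with the same loads. From each group of twins, select the $N'$ jobs of largest requirement, or the whole group if it is smaller. Let $J^\circ$ be the set of selected jobs.

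\begin{claim}
If $\ipv_\nu\leq Z$, then ${\rm IP}_\nu$ has an optimal solution in which all jobs of $J_Z\setminus J^\circ$ are early.
\end{claim}
\begin{proof}
Suppose that $j\in J_Z\setminus J^\circ$ is not early in an optimal solution. Its group has $N'$ selected jobs, so one of them, say $j'$, is early. Exchange the options of $j$ and $j'$. The cost and the rows \eqref{eq:mach} do not change. Every row of \eqref{eq:res} counted $j'$ before the exchange. If it also counted $j$, it is unchanged. Otherwise it now has $a_j$ in place of $a_{j'}\geq a_j$. The new solution is thus optimal and has fewer non-early jobs in $J_Z\setminus J^\circ$, so we can repeat.
\end{proof}

It is therefore enough to list the guesses with $A\subseteq J^\circ$. To count them, we bound the number of groups of twins.

The weights in $J_Z$ are powers of $1+\eps$, so they take $\mathcal{O}(k+\eps^{-1}\log(N\Lambda))$ values. A release date matters only through its position among the grid points of the window, which gives at most $h$ cases.

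Now consider a class $g$. All values $p_{gj}\leq\eps^3T/n$ give the same options and loads in this class, and values $p_{gj}>KT$ give no options in it. There are $\mathcal{O}(k+\eps^{-1}\log(n/\eps))$ powers of $1+\eps$ between these bounds. For a fixed type $\tau$, all the values $p_{gj}$ increase with the single number $\bar p_{\tau j}$. As this number runs through the powers of $1+\eps$, the options and loads of type $\tau$ thus change only $\mathcal{O}(G(k+\eps^{-1}\log(n/\eps)))$ times.

Altogether there are $(\poly(\kappa,1/\eps)\log L)^{\mathcal{O}(\kappa)}$ groups. Each contributes at most $N'\leq2^{\poly(\kappa,1/\eps)}$ jobs to $J^\circ$, and each job has $\mathcal{O}(Gh^2)$ options. The number of guesses for a given $Z$ is at most
\[
\big(1+|J^\circ|\cdot\mathcal{O}(Gh^2)\big)^N\leq2^b(\ln L)^b
\]
for some integer $b\leq\poly(\kappa,1/\eps)$. Since $(\ln L)^b\leq b!\,L$, the theorem follows.
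\end{proof}

\section{The problem \texorpdfstring{$R|rm=d,r_j|\sum w_jC_j$}{R|rm=d,rj|sum wjCj}}
\label{sec:log}

For large $d$, the machines affect only the lower-order term of the ratio. We first find cheap starting times that respect the resources, and then combine them with a schedule that ignores the resources. The first step uses the knapsack-cover inequalities of Carr et al.~\cite{carr} and randomized rounding with alteration, as in algorithms for covering integer programs~\cite{ky,cq}.

\thmlog*
\begin{proof}
Let $1/\eps=10\lceil\sqrt{\ln d}\,\rceil$ and $\alpha=\lceil\ln d\rceil+1/\eps$. Apply Claim~\ref{cl:norm}, so that $w(J)\leq\opv\leq w(J)H$. Define $\theta_u$ and $I_u$ as before, and let $U\geq0$ be the smallest integer with $\theta_U\geq t_q$. Below, $0\leq u<U$, and a superscript $f\in[d]$ selects a resource.

Put $\Delta_{uf}=a^f(J)-B^f(\theta_u)$. A set $X\subseteq J$ \textbf{covers} the pair $(u,f)$ if $a^f(X)\geq\Delta_{uf}$. The set $X^*_u=\{j:S^*_j>\theta_u\}$ covers $(u,f)$ for all $f$, and
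\begin{equation}\label{eq:area}
\sum_u|I_u|\,w(X^*_u)\leq(1+\eps)\opv .
\end{equation}

Consider the LP that minimizes $\sum_{j,u}|I_u|w_jz_{ju}$ subject to $1\geq z_{j0}\geq\dots\geq z_{j,U-1}\geq0$ and
\begin{equation}\label{eq:kc}
\sum_{j\notin A}\min\Big\{1,\frac{a^f_j}{\Delta_{uf}-a^f(A)}\Big\}z_{ju}\geq1\qquad\text{whenever $A\subseteq J$ does not cover }(u,f).
\end{equation}
The incidence vectors of the sets $X^*_u$ form a feasible solution.

We need \eqref{eq:kc} only for the sets $A_u=\{j:z_{ju}\geq1/\alpha\}$, and a point with this property is found in the standard way~\cite{carr,ky}. For a bound $V$ on the objective, run the ellipsoid method, testing \eqref{eq:kc} only for the sets $A_u$ of the current point. In polynomial time, it either finds a point that passes all tests or shows that the LP optimum exceeds $V$. We try the powers of $1+\eps$ in $[w(J),2w(J)H]$ as $V$. By \eqref{eq:area}, we obtain such a point $z$ of value at most $(1+\eps)^2\opv$.

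For each pair $(u,f)$, we also compute a covering set $Q_{uf}$ whose weight is at most twice the minimum. This is the minimum knapsack problem, for which a $2$-approximation is known~\cite{carr}. In particular, $w(Q_{uf})\leq2w(X^*_u)$.

Choose $\xi_j\in(0,1]$ uniformly and independently, and let $Y_u=\{j:\xi_j\leq\alpha z_{ju}\}$. These sets shrink as $u$ grows, and $A_u\subseteq Y_u$. Let $X_u$ be the union of $Y_u$ and of the sets $Q_{uf}$ for all pairs $(u,f)$ that $Y_u$ does not cover. Define
\[
\rho_j=\max\big(\{1\}\cup\{\theta_{u+1}:j\in X_u\}\big).
\]
For $t\in I_u$, the jobs with $\rho_j\leq t$ lie outside $X_u$, so they require at most $B(\theta_u)\leq B(t)$. For $t<1$ and for $t\geq\theta_U$, the resource condition is trivial. Hence the vector with coordinates $\max\{\rho_j,r_j\}$ is safe.

\begin{claim}\label{cl:rho}
The numbers $\xi_j$ can be chosen in deterministic polynomial time so that $\sum_jw_j\rho_j\leq((1+\eps)^2\alpha+\mathcal{O}(1))\opv$.
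\end{claim}
\begin{proof}
If $A_u$ covers $(u,f)$, put $\Phi_{uf}=0$. Otherwise let $\lambda_j\in[0,1]$ be the coefficient of $z_{ju}$ in \eqref{eq:kc} for $A=A_u$, and put
\[
\Phi_{uf}=\alpha\prod_{j\in Y_u\setminus A_u}\big(1-(1-1/\alpha)\lambda_j\big).
\]
By convexity, the factor of job $j$ is at least $\alpha^{-\lambda_j}$. If $Y_u$ does not cover $(u,f)$, then $\sum_{j\in Y_u\setminus A_u}\lambda_j<1$, and so $\Phi_{uf}>1$. Therefore
\[
\sum_jw_j\rho_j\leq\Psi:=w(J)+\sum_u|I_u|\,w(Y_u)+\sum_{u,f}\theta_{u+1}w(Q_{uf})\Phi_{uf}.
\]
When $A_u$ does not cover $(u,f)$, independence and \eqref{eq:kc} give
\[
\mathbb{E}[\Phi_{uf}]=\alpha\prod_{j\notin A_u}\big(1-(\alpha-1)\lambda_jz_{ju}\big)\leq\alpha e^{1-\alpha}.
\]
Using $\theta_{u+1}=(1+\eps)|I_u|/\eps$ and \eqref{eq:area}, we get
\[
\mathbb{E}[\Psi]\leq\Big(1+(1+\eps)^2\alpha+\frac{2(1+\eps)^2}{\eps}\,d\alpha e^{1-\alpha}\Big)\opv .
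\]
The last term in the bracket is $\mathcal{O}(1)$, because $de^{-\alpha}\leq e^{-1/\eps}$ and $\alpha\leq\eps^{-2}$.

Each $\xi_j$ has at most $U+1$ essentially different outcomes, and conditional expectations of $\Psi$ are given by the same kind of product formula. We can thus fix the $\xi_j$ one at a time without increasing the expectation.
\end{proof}

Hall, Schulz, Shmoys and Wein~\cite{hssw} gave a $16/3$-approximation for $R|r_j|\sum w_jC_j$. Apply it to the instance without resources. Its completion times $C^0_j$ satisfy $\sum w_jC^0_j\leq\frac{16}3\opv$. Keep its machine assignment, and use list scheduling with lower bounds $\max\{\rho_j,r_j\}$, in order of $D_j=\rho_j+C^0_j/\eps$. The result is feasible.

Every job $l\preceq j$ on the machine of $j$ has a lower bound of at most $D_j$ and satisfies $C^0_l\leq\eps D_j$. These jobs therefore have total processing time at most $\eps D_j$, and \eqref{eq:list} gives $C_j\leq(1+\eps)D_j$. By Claim~\ref{cl:rho}, and including the loss in Claim~\ref{cl:norm}, the approximation ratio is at most
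\[
(1+\eps)^4\alpha+\mathcal{O}(1/\eps)=\ln d+\mathcal{O}(\sqrt{\ln d}).\qedhere
\]
\end{proof}

\section{The problem \texorpdfstring{$1|rm=d,p_j=0,q=2|\sum C_j$}{1|rm=d,pj=0,q=2|sum Cj}}
\label{sec:hard}

This special case is a covering problem. The first reduction below adapts the one of Kulik and Shachnai~\cite{ks} for two-dimensional knapsack.

\thmhard*
\begin{proof}
Take $t_1=0$, $t_2=1$ and $b_1=a(J)-b_2$. A schedule is feasible exactly when the set $X$ of jobs starting at time $1$ or later satisfies $a(X)\geq b_2$. Its cost is at least $|X|$, with equality if all jobs start at time $0$ or $1$. So the task is to find a smallest set $X$ with $a(X)\geq b_2$.

In {\sc Sized Subset Sum}, we are given positive integers $x_1,\dots,x_n$, $s$ and $k$, and we ask whether some $k$ of the numbers $x_j$ add up to $s$. This problem is W[1]-hard with parameter $k$~\cite{df}. Let $P=s+\sum_jx_j$, and put
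\[
a_j=(P+x_j,\ P-x_j),\qquad b_2=(kP+s,\ kP-s).
\]
Adding the two coordinates shows that $a(X)\geq b_2$ implies $|X|\geq k$. A set of size $k$ satisfies $a(X)\geq b_2$ if and only if $\sum_{j\in X}x_j=s$. If $a(J)\geq b_2$ fails, the answer is no. Otherwise $\opv=k$ for a yes-instance, and $\opv\geq k+1$ for a no-instance. An EPTAS with accuracy $1/(2k)$ would thus be a fixed-parameter algorithm for {\sc Sized Subset Sum}.

For the second statement, take a {\sc Set Cover} instance on $d$ elements. Create one job for each set, with the incidence vector of the set as its requirement, and let $b_2$ be the all-ones vector. The sets $X$ with $a(X)\geq b_2$ are exactly the set covers. Dinur and Steurer~\cite{ds} proved that approximating {\sc Set Cover} within $(1-\gamma)\ln d$ is NP-hard for every fixed $\gamma>0$.
\end{proof}

\end{document}
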